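\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\td}{\tau_{\leq d}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Equivariant $\Gamma$-spaces and the homotopy limit problem}
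\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a symmetric monoidal groupoid $\C$. Thomason's homotopy limit problem asks when the map $K(\C^{hG})\to K(\C)^{hG}$ is a completion. We prove two general theorems about this map. They apply if the automorphism groups of $\C$ are compact Lie groups, or satisfy a finiteness condition shared by arithmetic groups. First, the problem always has a positive solution if homotopy fixed points are formed one stage of the rank filtration at a time. In particular, the rank filtered $K$-theory of number rings satisfies Galois descent in all degrees after completion. Second, the problem has a positive solution in its original form whenever the stabilization maps of $\C$ are stably split.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-spaces~\cite{Seg} turn a symmetric monoidal groupoid $\C$ into a connective spectrum $K(\C)$. If a finite group $G$ acts on $\C$, Shimakawa~\cite{Shi} refines this construction to a special $\Gamma$-$G$-space. The result is a genuine $G$-spectrum $K_G(\C)$ whose fixed points are the $K$-theory of the groupoid $\C^{hG}$ of equivariant objects. Ostermayr~\cite{Ost} developed the homotopy theory of $\Gamma$-$G$-spaces and proved that it is the homotopy theory of connective $G$-spectra.

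How much does the equivariant machine know that the classical one does not? This is the homotopy limit problem of Thomason~\cite{Th}. It asks when the map
\begin{equation}\label{eq:map}
K(\C^{hG})\longrightarrow K(\C)^{hG}
\end{equation}
is a completion on homotopy groups in non-negative degrees. For complex vector spaces this is Atiyah's theorem~\cite{At}, and for finite sets it is the Segal conjecture, proved by Carlsson~\cite{Car}. For Galois actions it is a form of the Quillen--Lichtenbaum conjecture, and for dualities it is a question about hermitian $K$-theory. Positive answers are also known for finite fields~\cite{Rec, FHM}, for many dualities~\cite{HKO, BKSO}, and for many linear categories after chromatic localization~\cite{CMNN}. The classical cases were treated by methods specific to each example. In general the answer is negative, already for vector spaces over $\mathbb F_p$ (Example~\ref{ex:modular}).

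We prove two theorems which require no knowledge of the spectrum $K(\C)$. Both concern \emph{admissible} groupoids. These include all groupoids with finite or compact Lie automorphism groups, and the groupoids of projective modules over number rings.

The first theorem gives a form of the problem which always has a positive solution. Suppose that $\C$ has a rank function, and let $F_nK(\C)$ be the rank filtration of Arone and Lesh~\cite{AL}. We show in Theorem~\ref{thm:rank} that, for a $p$-group $G$ and any action, the map
\[
K(\C^{hG})\longrightarrow \colim_n\,\bigl(F_nK(\C)\bigr)^{hG}
\]
is a $p$-adic equivalence. For an arbitrary finite group the same holds after completion at the augmentation ideal of the Burnside ring. So, up to completion, $K_G(\C)$ is determined by the output of the non-equivariant machine, regarded as a filtered spectrum with $G$-action. Every failure of \eqref{eq:map} to be such a completion comes from interchanging homotopy fixed points with the colimit over $n$.

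The second theorem concerns \eqref{eq:map} itself. Suppose that the stabilization maps between the classifying spaces of the automorphism groups of $\C$ split stably, compatibly with the action. We show in Theorem~\ref{thm:split} that then
\[
K_i(\C^{hG})^{\wedge}\cong \pi_iK(\C)^{hG}\qquad (i\geq 0)
\]
for every finite group $G$. As in Atiyah's paper, the completion refers to the filtration of the homotopy fixed point spectral sequence. If the groups $K_*(\C)$ are not finitely generated, a $\lim^1$ term has to be divided out on the right. The hypothesis holds for finite sets and for real, complex and quaternionic vector spaces. It also holds for finite sets under the cartesian product, and for families of groups such as $\Pi^{n^r}\rtimes\Sigma_n$.

The Segal conjecture is an input to both proofs, in the form due to May, Snaith and Zelewski~\cite{MSZ}, and we do not reprove it. Nor do we claim that the splitting hypothesis is necessary. The closest earlier work on the first theorem is that of Hausmann and Ostermayr~\cite{HO}. They identify the subquotients of the equivariant rank filtration for vector spaces and free modules with trivial action, and in those cases their description could replace our Section~\ref{subsec:layers}. Non-equivariant rank filtrations are studied in~\cite{Rog, AL, CKZ}. The passage from finite to infinite groups through proper actions follows L\"uck~\cite{Lu2}. For the unitary groups, the idea of combining the Segal conjecture with stable splittings appears in Snaith's work~\cite{Sn2}. Extensions of the Segal conjecture in other directions can be found in~\cite{BR, Nik, Sub}.

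The paper is organized as follows. Section~\ref{sec:rec} collects what we need about $\Gamma$-$G$-spaces and completion. In Section~\ref{sec:groupoids} we introduce admissible groupoids and their equivariant $K$-theory. The two theorems are proved in Sections~\ref{sec:rank} and~\ref{sec:split}, which are independent of each other. Section~\ref{sec:examples} contains applications and counterexamples.

\section{Recollections on \texorpdfstring{$\Gamma$-$G$-spaces}{Gamma-G-spaces} and completion}\label{sec:rec}

Throughout, $G$ is a finite group and $G$-spectra are genuine. For a $G$-spectrum $E$, the homotopy fixed points $E^{hH}$ and the Postnikov sections $\td E$ refer to the underlying spectrum with $G$-action. We write $\Sp[X]$ for $\Sigma^\infty_+X$.

\subsection{\texorpdfstring{$\Gamma$-$G$-spaces}{Gamma-G-spaces}}

A $\Gamma$-$G$-space is a functor $A$ from finite based sets $S^+$ to based $G$-simplicial sets with $A(0^+)=*$. Topological spaces are tacitly replaced by their singular complexes. Evaluation on spheres gives a connective $G$-spectrum $A(\Sp)$, which we realize as an orthogonal $G$-spectrum. This construction preserves colimits and sends $S^+\mapsto S^+\wedge X_+$ to $\Sp[X]$. We use the following facts.
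\begin{itemize}
\item[(a)] A map $A\to B$ which is a $G$-equivalence on all finite based $G$-sets induces an equivalence $A(\Sp)\to B(\Sp)$ \cite[Section 4]{Ost}.
\item[(b)] A levelwise injection $A\to B$ induces a cofiber sequence $A(\Sp)\to B(\Sp)\to (B/A)(\Sp)$ \cite[Section 6]{Ost}.
\item[(c)] Suppose that $A$ is \emph{special}, so that $A(S^+)\to A(1^+)^S$ is a $G$-equivalence for all finite $G$-sets $S$. Then $A(1^+)\to\Omega^\infty A(\Sp)$ is a map of $E_\infty$-monoids in $G$-spaces, and it is a group completion on $H$-fixed points for all $H\leqslant G$ \cite{Shi, MMO}.
\end{itemize}
If $M\to Z$ is a group completion of $E_\infty$-monoids, the group completion theorem~\cite{McS} and the stable Hurewicz theorem give
\begin{equation}\label{eq:gc}
(\pi_*\Sp[M])[\pi_0(M)^{-1}]\cong\pi_*\Sp[Z].
\end{equation}

\subsection{The completion property}

Let $I=I(G)$ be the augmentation ideal of the Burnside ring, and let $E^\wedge_I$ be the completion of Greenlees and May~\cite{GM}. The map $E\to F(EG_+,E)$ factors through $E^\wedge_I$. A map becomes an equivalence after completion if and only if it does so after smashing with the finite Koszul complex on a set of generators of $I$. Such maps are therefore closed under colimits.

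\begin{Def}
A $G$-spectrum $E$ has the \emph{completion property} if all groups $\pi_i^HE$ are finitely generated and $E^\wedge_I\to F(EG_+,E)$ is an equivalence. A $\Gamma$-$G$-space $A$ has the completion property if $A(\Sp)$ has it.
\end{Def}

The $I(G)$-adic and $I(H)$-adic topologies on the Burnside ring of $H\leqslant G$ agree~\cite{MMc}. So, given finite generation, the condition says that $(\pi_i^HE)^\wedge_{I(H)}\cong\pi_iE^{hH}$ for all $H$ and $i$. The property is preserved by retracts and by induction from subgroups. If two terms of a cofiber sequence have it, so does the third.

For a $p$-group, a power of $I$ is contained in $(p)$. Hence, if $G$ is a $p$-group and $E$ has the completion property, then $E^G\to E^{hG}$ is an equivalence modulo $p$. If $E$ is also connective, we obtain
\begin{equation}\label{eq:padic}
\pi_i^G(E)\otimes\Z_p\;\cong\;\pi_i(E^\wedge_p)^{hG}\;\cong\;\lim_d\,\bigl(\pi_i(\td E)^{hG}\otimes\Z_p\bigr).
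\end{equation}
Here $\pi_i(\td E)^{hG}\otimes \Z_p=\pi_i(\td (E^\wedge_p))^{hG}$, and there is no $\lim^1$ term because these groups are compact.

Let $\Pi$ be a closed normal subgroup of a Lie group $\Lambda$ with $\Lambda/\Pi=G$. We write $E(\Pi;\Lambda)$ for the universal $\Lambda$-space of the family of subgroups meeting $\Pi$ trivially, and $B(\Pi;\Lambda)$ for the $G$-space $\Pi\backslash E(\Pi;\Lambda)$.

\begin{Thm}[Segal conjecture]\label{thm:MSZ}
If $\Lambda$ is a compact Lie group, then $\Sp[B(\Pi;\Lambda)]$ has the completion property.
\end{Thm}
\begin{proof}
This is the theorem of May, Snaith and Zelewski~\cite{MSZ}, which builds on~\cite{Car, LMM}. See also~\cite[Chapter XX]{May}.
\end{proof}

The following lemma reduces statements about Postnikov sections to $p$-groups.

\begin{Lemma}\label{lem:sylow}
Let $E$ be a connective spectrum with $G$-action and let $Q$ be a subquotient of the Mackey functor $H\mapsto\pi_i(\td E)^{hH}$. If $P$ is a Sylow $p$-subgroup of $G$, possibly trivial, then the restriction $Q(G)_{(p)}\to Q(P)_{(p)}$ is injective.
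\end{Lemma}
\begin{proof}
Restriction followed by transfer is multiplication by the class of $G/P$ in the Burnside ring. On each $H^*(G;\pi_jE)$ this class acts as the index $|G:P|$. Since $\td E$ has finitely many homotopy groups, it acts on $Q(G)$ as $|G:P|$ plus a nilpotent operator.
\end{proof}

\section{Admissible groupoids and their equivariant \texorpdfstring{$K$}{K}-theory}\label{sec:groupoids}

\subsection{Classifying \texorpdfstring{$G$}{G}-spaces of groupoids}

By a groupoid we mean a topologically enriched groupoid whose automorphism groups are Lie groups, possibly discrete. A \emph{$G$-groupoid} is a groupoid $\X$ with a strict $G$-action. For a space $S$, let $\E S$ be the topological category with objects $S$ and exactly one morphism between any two objects. We topologize functor categories in the usual way, let $G$ act on them by conjugation, and put
\[
B_G\X=|\Fun(\E G,\X)|,\qquad \X^{hH}=\Fun(\E G,\X)^H .
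\]
Thus $(B_G\X)^H$ is the classifying space of $\X^{hH}$. If the action is trivial, $\X^{hH}$ is equivalent to the category of objects of $\X$ with an $H$-action.

For an object $x$, let $\Lambda_x$ be the group of pairs $(g,\phi\colon x\to gx)$ with product
\[
(g,\phi)(h,\psi)=(gh,g(\psi)\circ\phi).
\]
It is isomorphic to the automorphism group of $x$ in the Grothendieck construction $\X\mmod G$. Its image in $G$ is the stabilizer of the isomorphism class of $x$, and the kernel $\Pi_x$ is isomorphic to $\Aut(x)$. The next lemma is essentially known (cf.~\cite{GMM}).

\begin{Lemma}\label{lem:BG}
\leavevmode
\begin{itemize}
\item[(a)] A $G$-functor which is an equivalence of groupoids induces a $G$-equivalence on $B_G$.
\item[(b)] Let a finite group $L$ act on $\X$, commuting with $G$ and freely on objects. Then $L$ acts freely on $B_G\X$, with quotient $B_G(\X/L)$.
\item[(c)] If $\X$ is connected, then $B_G\X$ is $G$-equivalent to $B(\Pi_x;\Lambda_x)$.
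\end{itemize}
\end{Lemma}
\begin{proof}
For (a), choose a non-equivariant inverse $u$. Send a functor $(g\mapsto y_g)$ to $(g\mapsto g\,u(g^{-1}y_g))$, with morphisms determined by full faithfulness. This is a continuous $G$-functor, and it is inverse to the given one up to equivariant natural isomorphisms.

For (b), note that a functor $\E G\to\X/L$ has a unique lift to $\X$ once the lift of one object is chosen. The same holds for strings of natural transformations.

For (c), write $\Lambda=\Lambda_x$ and $\Pi=\Pi_x$. Define a functor $\E\Lambda\to\X$ by sending $(h,\psi)$ to $hx$, and the morphism $(h,\psi)\to(h',\psi')$ to $\psi'\psi^{-1}$. It is equivariant along $\Lambda\to G$ and induces an equivalence $\Pi\backslash\E\Lambda\to\X$. By (a) and the lifting argument of (b),
\[
B_G\X\simeq\Pi\backslash|\Fun(\E G,\E\Lambda)|=\Pi\backslash|\E\Map(G,\Lambda)| .
\]
A subgroup of $\Lambda$ fixes an element of $\Map(G,\Lambda)$ if and only if it meets $\Pi$ trivially. Hence $|\E\Map(G,\Lambda)|$ is a model for $E(\Pi;\Lambda)$.
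\end{proof}

\subsection{A finiteness condition}

We call a discrete group $\Lambda$ \emph{properly finitely dominated} if its universal space $\underline E\Lambda$ for proper actions is an equivariant homotopy retract of a finite $\Lambda$-CW complex with finite isotropy groups.

\begin{Def}
A $G$-groupoid is \emph{admissible} if either all the groups $\Lambda_x$ are compact, or all of them are discrete and properly finitely dominated. It is \emph{of finite type} if, in addition, it has finitely many isomorphism classes of objects.
\end{Def}

\begin{ex}\label{ex:arith}
By~\cite{Lu1}, a discrete group is properly finitely dominated if it has a finite-dimensional $\underline E\Lambda$, it has finitely many conjugacy classes of finite subgroups, and their normalizers are of type $F_\infty$. This applies to the $S$-arithmetic subgroups of an algebraic group over $\mathbb Q$ with reductive identity component. Such a group acts properly on a product of a symmetric space and Bruhat--Tits buildings, and cocompactly on its bordification~\cite{BS}. The normalizers of its finite subgroups are groups of the same kind.
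\end{ex}

\begin{Lemma}\label{lem:closure}
Admissibility is inherited by restriction to subgroups of $G$ and by finite coverings. If $\X$ is admissible, so is $(\E\Sigma_k\times\X^k)/\Sigma_k$ for every $k\geq1$.
\end{Lemma}
\begin{proof}
Both classes of groups are closed under finite products and open subgroups of finite index. They are also closed under $\Lambda\mapsto\Lambda\wr\Sigma_k$. Indeed, in the discrete case $(\underline E\Lambda)^k$ is a model for $\underline E(\Lambda\wr\Sigma_k)$. If $\underline E\Lambda$ is dominated by a cocompact proper simplicial complex $F$, then $(\underline E\Lambda)^k$ is dominated by the barycentric subdivision of $F^k$.

The first assertion follows at once. The Grothendieck construction of the last groupoid is equivalent to $\X^k\mmod(G\times\Sigma_k)$, which is a finite covering of $(\X\mmod G)^k\mmod\Sigma_k$ up to equivalence. The automorphism groups of the latter are finite products of groups $\Lambda_x\wr\Sigma_j$.
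\end{proof}

\begin{Prop}\label{prop:finitetype}
If $\X$ is of finite type, then $\Sp[B_G\X]$ has the completion property.
\end{Prop}
\begin{proof}
The $G$-space $B_G\X$ is a finite disjoint union of spaces induced from the stabilizers of the components of $\X$. So we may assume that $\X$ is connected. Then $B_G\X\simeq\Pi\backslash E$ with $E=E(\Pi;\Lambda)$. If $\Lambda$ is compact, we apply Theorem~\ref{thm:MSZ}.

Otherwise let $F$ be a finite proper complex dominating $\underline E\Lambda$. The isotropy groups of $E$ are finite, so $E\times\underline E\Lambda\to E$ is a $\Lambda$-equivalence. Hence $\Pi\backslash E$ is a $G$-homotopy retract of $\Pi\backslash(E\times F)$. A cell of $F$ of type $\Lambda/J$ contributes a suspension of the suspension spectrum of
\[
\Pi\backslash(E\times\Lambda/J)\;\simeq\; G\times_{H}B(J\cap\Pi;J),
\]
where $H$ is the image of $J$ in $G$. The groups $J$ are finite and there are finitely many cells, so Theorem~\ref{thm:MSZ} applies again.
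\end{proof}

\subsection{Equivariant \texorpdfstring{$K$}{K}-theory}

Let $(\C,\oplus,0)$ be a \emph{permutative $G$-groupoid}, that is, a permutative groupoid on which $G$ acts by strict permutative functors. Every symmetric monoidal groupoid with a coherent action is equivalent to one of these.

An object of Segal's groupoid $\C(S^+)$ consists of objects $c_U$ for $U\subset S$, with $c_\emptyset=0$, and isomorphisms $\rho_{U,V}\colon c_U\oplus c_V\to c_{U\sqcup V}$ for disjoint $U$ and $V$. The isomorphisms are required to be unital, associative and commutative. For a finite $G$-set $S$, the functor $\C(S^+)\to\C^S$ is equivariant and an equivalence. So the $\Gamma$-$G$-space
\[
A_\C(S^+)=B_G\,\C(S^+)
\]
is special by Lemma~\ref{lem:BG}(a). This is Shimakawa's construction~\cite{Shi}, and we put $K_G(\C)=A_\C(\Sp)$. The underlying spectrum with $G$-action is $K(\C)$, and the $H$-fixed point spectrum is $K(\C^{hH})$. The map \eqref{eq:map} is the map from fixed points to homotopy fixed points.

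\section{The homotopy limit problem for the rank filtration}\label{sec:rank}

\subsection{The rank filtration}

\begin{Def}
A \emph{rank function} on a permutative $G$-groupoid $\C$ is a $G$-invariant homomorphism $\rk\colon\pi_0\C\to\N$ with finite fibers, such that the objects of rank zero are isomorphic to $0$ and $\Aut(0)$ is trivial.
\end{Def}

After passing to an equivalent full subgroupoid, we may assume that $0$ is the only object of rank zero. We also replace $\C(S^+)$ by the full subgroupoid of those systems in which $\rho_{U,V}$ is an identity whenever $c_V=0$. These subgroupoids are functorial in $S^+$ and still equivalent to $\C^S$, so $K_G(\C)$ is unchanged.

A system is now determined by its restriction to its \emph{support} $\{s\in S\mid c_{\{s\}}\neq0\}$. A based map $f$ sends a system with support $U$ to one with support $f(U)\smallsetminus\{+\}$, and it does not increase the total rank $\rk(c_S)$.

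\begin{Def}
Let $F_nA_\C\subset A_\C$ be the $\Gamma$-$G$-space given by the systems of total rank at most $n$, and put $F_nK_G(\C)=(F_nA_\C)(\Sp)$. The underlying spectrum with $G$-action is denoted by $F_nK(\C)$.
\end{Def}

We have $K_G(\C)=\colim_nF_nK_G(\C)$. The inclusion of constant functors $\C(S^+)\to\Fun(\E G,\C(S^+))$ is equivariant and induces a non-equivariant equivalence on classifying spaces. So $F_nK(\C)$ is the modified rank filtration of~\cite{AL}, formed with Segal's original machine and given the action coming from functoriality.

\subsection{Configuration \texorpdfstring{$\Gamma$-$G$-spaces}{Gamma-G-spaces}}\label{subsec:layers}

For a non-empty finite set $T$ we define $\Gamma$-sets
\[
W_T(S^+)=(S^+)^{\wedge T}=\Map(T,S)_+,\qquad D_T(S^+)=\Inj(T,S)_+ .
\]
Here $D_T$ is the quotient of $W_T$ by the non-injective maps. Let $L$ be a finite group acting on $T$, not necessarily faithfully.

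\begin{Lemma}\label{lem:trivial}
Let $Z$ be a $G\times L$-simplicial set on which $L$ acts freely. If $|T|\geq2$, then the $G$-spectrum $(W_T\wedge_LZ_+)(\Sp)$ is trivial.
\end{Lemma}
\begin{proof}
By induction over the skeleta of $Z$, we may assume that $Z$ is a single orbit. Its isotropy group is the graph of a homomorphism $H\to L$ with $H\leqslant G$. This makes $T$ an $H$-set, and our spectrum is induced from the $H$-spectrum $V\mapsto S^{V\otimes\R[T]}$.

The structure map for a representation $U$ is given by smashing with the diagonal $S^U\to S^{U\otimes\R[T]}$. If $U$ is the regular representation, the complement of the diagonal is a sum of $|T|-1$ regular representations. It therefore has a non-zero fixed vector, and the structure map is $H$-equivariantly null-homotopic. So all equivariant homotopy groups vanish.
\end{proof}

\begin{Prop}\label{prop:conf}
Let $\X$ be a $G\times L$-groupoid such that $L$ acts freely on objects and the $G$-groupoid $\X/L$ is of finite type. Then $D_T\wedge_L(B_G\X)_+$ has the completion property.
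\end{Prop}
\begin{proof}
Put $Z=B_G\X$. We use induction on $|T|$, for all $L$ and $\X$ at once. If $|T|=1$, the associated spectrum is $\Sp[Z/L]=\Sp[B_G(\X/L)]$, and Proposition~\ref{prop:finitetype} applies.

Let $|T|\geq2$. We filter $W_T$ by the number of elements in the image of a map $T\to S$. This gives a finite filtration of $W_T\wedge_LZ_+$ by levelwise injections. Its $j$th subquotient is
\[
\bigvee_{[\pi]}D_\pi\wedge_{L_\pi}Z_+ .
\]
Here $\pi$ runs through representatives of the $L$-orbits of partitions of $T$ into $j$ blocks, a partition is regarded as its set of blocks, and $L_\pi$ is its stabilizer.

The groupoid $\X/L_\pi$ is a finite covering of $\X/L$, hence of finite type. So the subquotients with $j<|T|$ have the completion property by induction. The whole object has it by Lemma~\ref{lem:trivial}. Therefore the last subquotient, which is $D_T\wedge_LZ_+$, has it too.
\end{proof}

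\subsection{The completion theorem}

\begin{Thm}\label{thm:rank}
Let $\C$ be an admissible permutative $G$-groupoid with a rank function.
\begin{itemize}
\item[(a)] Every $F_nK_G(\C)$ has the completion property.
\item[(b)] The map of $G$-spectra
\[
K_G(\C)\longrightarrow\colim_nF(EG_+,F_nK_G(\C))
\]
is an equivalence after completion at $I(G)$. Its target depends only on the filtered spectrum with $G$-action $F_*K(\C)$.
\item[(c)] If $G$ is a $p$-group, then $K(\C^{hG})\to\colim_n(F_nK(\C))^{hG}$ is an equivalence modulo $p$.
\end{itemize}
\end{Thm}
\begin{proof}
We filter $F_nA_\C$ by the size of the support. Non-zero objects have positive rank, so this filtration ends at stage $n$. Let $\X_k\subset\C(k^+)$ be the $G\times\Sigma_k$-groupoid of systems with full support and total rank at most $n$. A based map either relabels the support of a system or makes it smaller. Since $B_G$ preserves disjoint unions, the $k$th subquotient is
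\[
D_k\wedge_{\Sigma_k}(B_G\X_k)_+,\qquad 1\leq k\leq n,
\]
where $D_k=D_{\{1,\dots,k\}}$.

Put $\X=\E\Sigma_k\times\X_k$. The space $B_G\E\Sigma_k=|\E\Map(G,\Sigma_k)|$ has contractible fixed points for every subgroup of $G\times\Sigma_k$ meeting $\Sigma_k$ trivially. For a finite $G$-set $S$, all isotropy groups of $\Inj(\{1,\dots,k\},S)$ are of this kind. Hence the projection
\[
D_k(S^+)\wedge(B_G\X)_+\longrightarrow D_k(S^+)\wedge(B_G\X_k)_+
\]
is a $G\times\Sigma_k$-equivalence, and it gives a $G$-equivalence on $\Sigma_k$-orbits. So we may replace $\X_k$ by $\X$.

The $G$-groupoid $\X/\Sigma_k$ is equivalent to a finite union of components of $(\E\Sigma_k\times\C^k)/\Sigma_k$. It is therefore of finite type by Lemma~\ref{lem:closure}. By Proposition~\ref{prop:conf}, all $n$ subquotients have the completion property. This proves (a).

The maps in (b) and (c) are the colimits of the corresponding maps for the $F_nK_G(\C)$. Equivalences after completion at $I(G)$ and equivalences modulo $p$ are both closed under colimits.
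\end{proof}

This identifies the obstruction in the original problem.

\begin{Cor}
In the situation of Theorem~\ref{thm:rank}, let $G$ be a $p$-group. Then the cofiber of \eqref{eq:map} is $p$-adically equivalent to
\[
\colim_n\,\bigl(K(\C)/F_nK(\C)\bigr)^{hG}.
\]
In particular, if $F_nK(\C)\to K(\C)$ is a non-equivariant equivalence modulo $p$ for all large $n$, then \eqref{eq:map} is an equivalence modulo $p$.
\end{Cor}
\begin{proof}
The displayed spectrum is the cofiber of $\colim_n(F_nK(\C))^{hG}\to K(\C)^{hG}$.
\end{proof}

\section{The homotopy limit problem for stably split groupoids}\label{sec:split}

In this section $\C$ is an admissible permutative $G$-groupoid. No rank function is needed. We abbreviate
\[
K=K_G(\C),\qquad M=B_G\C,\qquad Z=\Omega^\infty K,
\]
and write $\iota\colon M\to Z$ for the group completion. For a $G$-invariant class $c\in\pi_0\C$, let $M_c\subset M$ be the corresponding $G$-subspace. By Proposition~\ref{prop:finitetype}, $\Sp[M_c]$ has the completion property.

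An object $b$ of $\C^{hG}$ acts by translation on the $G$-spaces $M$ and $Z$, compatibly with $\iota$. We denote the induced maps by $[b]$. On $Z$ they are $G$-equivalences.

\subsection{Stable splittings}

\begin{Def}\label{def:split}
We call $\C$ \emph{stably split at $p$} if the following holds for every $G$-invariant $c\in\pi_0\C$. There are an object $b$ of $\C^{hG}$ and a map of spectra with $G$-action
\[
r\colon\Sp[Z]\longrightarrow\Sp[M_{c+b}]^\wedge_p
\]
such that $r\circ\iota$ and $[b]$ are homotopic on $\Sp[M_c]$, as maps of spectra with $G$-action.
\end{Def}

If the action is trivial, it suffices to have a non-equivariant splitting with $b\in\C$. Such a splitting then serves for all groups $G$ at once.

\begin{Lemma}\label{lem:criterion}
Suppose that $\pi_0\C\cong\N$ is generated by an object $\sigma$ of $\C^{hG}$. Suppose also that each map $[\sigma]\colon\Sp[M_n]^\wedge_p\to\Sp[M_{n+1}]^\wedge_p$ has a retraction as a map of spectra with $G$-action. Then $\C$ is stably split at $p$, and one can take $b=0$.
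\end{Lemma}
\begin{proof}
Let $Z_n$ be the component of $Z$ containing the image of $M_n$. By \eqref{eq:gc}, the maps $[\sigma]^{-j}\iota$ induce an equivalence $\colim_j\Sp[M_{n+j}]\to\Sp[Z_n]$ of spectra with $G$-action. The iterated retractions $\Sp[M_{n+j}]\to\Sp[M_n]^\wedge_p$ are compatible up to homotopy, so they extend over the colimit. We extend by zero over the other components of $Z$.
\end{proof}

\subsection{Group completion and Postnikov sections}

Homotopy fixed points do not commute with the localization \eqref{eq:gc}, but they do after truncation.

\begin{Lemma}\label{lem:loc}
Let $y\in\pi_i(\td\Sp[Z])^{hG}$ be supported on a single $G$-invariant component of $Z$. Then there are an object $b$ of $\C^{hG}$, a $G$-invariant $c\in\pi_0\C$ and a class $w\in\pi_i(\td\Sp[M_c])^{hG}$ with $[b]y=\iota(w)$.
\end{Lemma}
\begin{proof}
Let $B$ be the monoid $\pi_0(M^G)$. Every object $c$ of $\C$ is a summand of $\bigoplus_{g\in G}gc$, which lifts to $\C^{hG}$. So \eqref{eq:gc} gives $(\pi_j\Sp[M])[B^{-1}]\cong\pi_j\Sp[Z]$ on underlying homotopy groups. The cohomology of $G$ commutes with filtered colimits of coefficients, and localization is exact. By induction on $d$ we obtain
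\[
\bigl(\pi_*(\td\Sp[M])^{hG}\bigr)[B^{-1}]\cong\pi_*(\td\Sp[Z])^{hG}.
\]
Thus $[b]y=\iota(w)$ for some $b$ and some $w\in\pi_i(\td\Sp[M])^{hG}$.

The same commutation with filtered colimits shows that $w$ is supported on a finite $G$-invariant set of components of $M$. We may discard those which do not map to the component supporting $[b]y$. The remaining ones have the same image in $K_0(\C)$, so they become equal after adding a suitable element of $B$. We add this element to $b$.
\end{proof}

Let $\epsilon\colon\Sp[Z]\to K$ be the counit. For a based space $Y$, let $h\colon\pi_iY\to\pi_i\Sp[Y]$ be the stable Hurewicz map. It is additive for $i>0$, and for $i=0$ it sends a component to the corresponding generator. If $Y$ is an infinite loop space, the counit is a left inverse of $h$.

\begin{Prop}\label{prop:dense}
Let $G$ be a $p$-group and let $\C$ be stably split at $p$. For all $i,d\geq0$, the images of $\pi_i^GK$ and of $\pi_iK^{hG}$ in $\pi_i(\td K)^{hG}$ agree after localization at $p$.
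\end{Prop}
\begin{proof}
We indicate the image of a class in a $d$th Postnikov section by a bar. Let $x\in\pi_iK^{hG}=\pi_iZ^{hG}$, and let $y$ be the image of $h(x)$ under $\Sp[Z^{hG}]\to\Sp[Z]^{hG}$. Then $\epsilon(y)=x$, and $y$ is supported on one component of $Z$. Lemma~\ref{lem:loc} provides $b$, $c$ and $w$ with $[b]\bar y=\iota(w)$.

Choose $b'$ and $r\colon\Sp[Z]\to T^\wedge_p$ as in Definition~\ref{def:split}, where $T=\Sp[M_{c+b'}]$. The class $r([b]y)\in\pi_i(T^\wedge_p)^{hG}$ has truncation $r\iota(w)=[b']w$. By \eqref{eq:padic}, this class comes from $\pi_i^G(T)\otimes\Z_p$. So $[b']w$ lies in the image of
\[
\pi_i^G(T)\otimes\Z_p\longrightarrow\pi_i(\td T)^{hG}\otimes\Z_p .
\]
Since $\Z_p$ is faithfully flat over $\Z_{(p)}$, there are a class $v\in\pi_i^GT$ and an integer $m$ prime to $p$ with $\bar v=m[b']w$. Then $\iota(\bar v)=m[b\oplus b']\bar y$. Hence the class
\[
\epsilon\bigl([b\oplus b']^{-1}\iota(v)\bigr)\in\pi_i^GK
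\]
has image $m\bar x$ in $\pi_i(\td K)^{hG}$.
\end{proof}

\begin{Prop}\label{prop:inj}
Let $G$ be a $p$-group and let $\C$ be stably split at $p$. Then the maps
\[
\pi_0^GK\to\lim_d\pi_0(\td K)^{hG}
\quad\text{and}\quad
\pi_i^G(K)\otimes\Z_p\to\lim_d\bigl(\pi_i(\td K)^{hG}\otimes\Z_p\bigr),\quad i>0,
\]
are injective.
\end{Prop}
\begin{proof}
Let $x$ be in the kernel. Define $y\in\pi_i\Sp[Z^G]\otimes\Z_p$ by $y=h(x)$ if $i>0$, and by $y=h(x)-h(0)$ if $i=0$. It suffices to show that $y=0$. For $i>0$ we then apply the counit. For $i=0$ we use that the classes $h(z)$, for $z\in\pi_0Z^G$, form a basis.

The map $Z\to\td Z$ induces an equivalence $\td\Sp[Z]\simeq\td\Sp[\td Z]$. So the composite
\[
\pi_iZ^G\xrightarrow{\ h\ }\pi_i\Sp[Z^G]\longrightarrow\pi_i(\td\Sp[Z])^{hG}
\]
factors through $\pi_i(\td Z)^{hG}=\pi_i(\td K)^{hG}$, additively if $i>0$. Hence $y$ maps to zero in $\pi_i(\td\Sp[Z])^{hG}\otimes\Z_p$ for every $d$.

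Now apply \eqref{eq:gc} to the group completion $M^G\to Z^G$. It gives $[b]y=\iota(w)$ for some $b$ and some $w\in\pi_i\Sp[M^G]\otimes\Z_p$. The class $y$ lies over the zero component of the underlying space of $Z$. As in the proof of Lemma~\ref{lem:loc}, we can therefore arrange that $w\in\pi_i\Sp[M_c^G]\otimes\Z_p$ for a single $G$-invariant $c$.

Choose $b'$, $T=\Sp[M_{c+b'}]$ and $r$ as before. Applying $r$ shows that $[b']w$ maps to zero in $\pi_i(\td T)^{hG}\otimes\Z_p$ for every $d$. By \eqref{eq:padic}, it maps to zero in $\pi_i^G(T)\otimes\Z_p$. But the map $\Sp[M_{c+b'}^G]\to T^G$ is split by the map to the geometric fixed points $\Phi^GT\simeq\Sp[M_{c+b'}^G]$. So $[b']w=0$. It follows that $[b\oplus b']y=0$, and hence $y=0$.
\end{proof}

\subsection{The completion theorem}

We filter $K_i(\C^{hG})$ by the kernels of the maps to $\pi_i(\td K(\C))^{hG}$ and write $K_i(\C^{hG})^\wedge$ for the completion. This is the filtration induced by the homotopy fixed point spectral sequence.

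\begin{Thm}\label{thm:split}
Let $G$ be a finite group and $\C$ an admissible permutative $G$-groupoid. Suppose that, for every prime $p$ dividing $|G|$, the restriction of $\C$ to a Sylow $p$-subgroup is stably split at $p$. Let $i\geq0$.
\begin{itemize}
\item[(a)] The map \eqref{eq:map} induces an isomorphism
\[
K_i(\C^{hG})^\wedge\xrightarrow{\ \cong\ }\lim_d\pi_i(\td K(\C))^{hG}.
\]
If all $K_j(\C)$ are finitely generated, the target is $\pi_iK(\C)^{hG}$.
\item[(b)] A class in $K_i(\C^{hG})$ vanishes in the completion if and only if, for every prime $p$, its restriction to a Sylow $p$-subgroup vanishes after localization at $p$.
\item[(c)] Suppose that $G$ is a non-trivial $p$-group, that $i>0$, and that $K_i(\C^{hG})$ and all $K_j(\C)$ are finitely generated. Then
\[
K_i(\C^{hG})\otimes\Z_p\cong\pi_i\bigl(K(\C)^\wedge_p\bigr)^{hG}.
\]
\end{itemize}
\end{Thm}
\begin{proof}
Put $N_d(H)=\pi_i(\td K)^{hH}$. Let $J_d(H)\subset J'_d(H)\subset N_d(H)$ be the images of $\pi_i^HK$ and of $\pi_iK^{hH}$. These form Mackey functors. If $P$ is a Sylow $p$-subgroup, then $(J'_d/J_d)(P)_{(p)}=0$. This is clear if $P$ is trivial, and it is Proposition~\ref{prop:dense} otherwise. So $J_d(G)=J'_d(G)$ by Lemma~\ref{lem:sylow}.

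By the Milnor sequence, $\pi_iK^{hG}$ surjects onto $\lim_dN_d(G)$. Therefore
\[
K_i(\C^{hG})^\wedge=\lim_dJ_d(G)=\lim_dJ'_d(G)=\lim_dN_d(G).
\]
The Mackey functor $N_d/J'_d$ vanishes at the trivial group. By Lemma~\ref{lem:sylow}, applied to a prime not dividing $|G|$, its value at $G$ is torsion. If all $K_j(\C)$ are finitely generated, so is $N_d(G)$, and then $J'_d(G)$ has finite index in $N_d(G)$. Hence the towers $N_d(G)$ satisfy the Mittag-Leffler condition for all $i\geq0$, and the $\lim^1$ term vanishes. This proves (a).

Suppose that a class vanishes in all $N_d(G)$. Then its restriction to $P$ vanishes in all $N_d(P)$. So this restriction is $p$-locally zero, by Proposition~\ref{prop:inj} if $P$ is non-trivial and directly otherwise. Conversely, if all the restrictions are $p$-locally zero, then the image of the class in $N_d(G)$ vanishes at every prime by Lemma~\ref{lem:sylow}. This proves (b).

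In (c) the target is $\lim_d(N_d(G)\otimes\Z_p)$, so the map is injective by Proposition~\ref{prop:inj}. The stable images of the Mittag-Leffler tower $N_d(G)$ are the groups $J_d(G)$. So the target is also $\lim_d(J_d(G)\otimes\Z_p)$. The compact group $K_i(\C^{hG})\otimes\Z_p$ surjects onto each term of this tower, and hence onto the limit.
\end{proof}

\section{Applications and counterexamples}\label{sec:examples}

\subsection{Algebraic \texorpdfstring{$K$}{K}-theory}

Let $\mathcal O_L$ be the ring of integers of a number field $L$ and let $m\geq1$. We filter $K(\mathcal O_L[1/m])$ by the rank of projective modules. For a finite ring we use the number of indecomposable summands instead.

\begin{Cor}
\leavevmode
\begin{itemize}
\item[(a)] Let $L/k$ be a Galois extension of number fields, unramified away from $m$, whose Galois group $G$ is a $p$-group. Then
\[
K(\mathcal O_k[1/m])\longrightarrow\colim_n\bigl(F_nK(\mathcal O_L[1/m])\bigr)^{hG}
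\]
is an equivalence modulo $p$.
\item[(b)] Let $R$ be a finite ring with involution, or $R=\mathcal O_L[1/m]$ with the trivial involution. Then the direct sum $K$-theory of non-degenerate hermitian forms over $R$ is $2$-adically equivalent to $\colim_n(F_nK(R))^{hC_2}$, where $C_2$ acts by duality.
\item[(c)] Let $R$ be a finite ring or $R=\mathcal O_L[1/m]$, and let $G$ be a $p$-group. Then the direct sum $K$-theory of $R[G]$-modules which are finitely generated projective over $R$ is $p$-adically equivalent to $\colim_nF(BG_+,F_nK(R))$.
\end{itemize}
\end{Cor}
\begin{proof}
In each case we apply Theorem~\ref{thm:rank} to the groupoid of finitely generated projective modules. There are finitely many isomorphism classes of each rank. In (a), Galois descent identifies the equivariant objects with projective $\mathcal O_k[1/m]$-modules.

For a finite ring the groups $\Lambda_x$ are finite. Otherwise $\Lambda_x$ is the group of semilinear automorphisms of the module $x$ in case (a), and $\Aut(x)\times G$ in case (c). In case (b) it is the group of isometries of the hyperbolic form on $x\oplus x^*$ which preserve or interchange the two summands. All of these are covered by Example~\ref{ex:arith}.
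\end{proof}

There is no restriction on the degree in (a), whereas the Quillen--Lichtenbaum conjecture concerns sufficiently large degrees. In (b) the ring need not be regular, and $2$ need not be invertible.

\subsection{Examples of stably split groupoids}

Let $P$ be a functor from finite sets and partially defined injections to compact Lie groups, with $P(\emptyset)=1$. Suppose that the images of $P(S)$ and $P(T)$ in $P(S\sqcup T)$ commute. Then the groups $P(n)\rtimes\Sigma_n$ form a permutative groupoid $\C_P$. We allow $G$ to act on $P$ by natural automorphisms.

For example, let $\Pi$ be a compact Lie group with $G$-action, let $r\geq1$, and put $P(S)=\Map(S^r,\Pi)$. Partial injections act by restricting a function and extending it by $1$. The case $r=1$ gives the wreath products $\Pi\wr\Sigma_n$.

\begin{Prop}\label{prop:dold}
The groupoid $\C_P$ is stably split at every prime. Hence Theorem~\ref{thm:split} applies to it for every finite group $G$.
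\end{Prop}
\begin{proof}
We use Dold's argument~\cite{Dold}. Let $s\colon\Sp[M_{n-1}]\to\Sp[M_n]$ be the stabilization. The $k$-element subsets of $\{1,\dots,n\}$ define a $G$-equivariant finite covering of $M_n$. Restriction to the chosen subset maps its total space to $M_k$. Let $t_{k,n}\colon\Sp[M_n]\to\Sp[M_k]$ be the transfer followed by this map.

Over $M_{n-1}$ the covering splits into the subsets which do not contain $n$ and those which do. Therefore
\begin{equation}\label{eq:dold}
t_{k,n}\circ s\simeq t_{k,n-1}+s\circ t_{k-1,n-1}\qquad(0\leq k\leq n-1),
\end{equation}
where $t_{-1,n-1}=0$. Put
\[
r=\sum_{j=0}^{n-1}(-1)^j\,s^j\circ t_{n-1-j,n}.
\]
The sum for $r\circ s$ telescopes to $t_{n-1,n-1}=\id$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{ex}
The stabilization maps of $BO(n)$, $BU(n)$ and $BSp(n)$ split stably by Snaith~\cite{Sn1} and Mitchell and Priddy~\cite{MP}. For $U(n)$, Theorem~\ref{thm:split} gives Atiyah's theorem, with the filtration topology on $R(G)$.

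We may also let $G$ act on the groups $U(n)$ through complex conjugation. Define $t_{k,n}$ by the Becker--Gottlieb transfer of the Grassmann bundle, which is compatible with conjugation. Over the diagonal torus this transfer is the sum over the coordinate subspaces~\cite{BM}. The homology of the classifying space of the torus surjects onto that of $BU(n-1)$, so \eqref{eq:dold} holds in homology. Then $r\circ s$ is an equivalence, and Lemma~\ref{lem:criterion} applies.
\end{ex}

\begin{ex}
Fix $k\geq2$ and let $\C$ be the groupoid of sets whose cardinality is a power of $k$, under the cartesian product and with trivial action. The stabilization maps are the diagonal embeddings $\Sigma_m\to\Sigma_{km}$. The composite $B\Sigma_m\to B\Sigma_{km}\to Q_{km}S^0$ is the standard map $B\Sigma_m\to Q_mS^0$ followed by multiplication by $k$. The standard map splits stably at $p$ by Proposition~\ref{prop:dold} with $P=1$. Multiplication by $k$ is an isomorphism on mod $p$ homology if $p\nmid k$. So Theorem~\ref{thm:split} applies to every group of order prime to $k$.
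\end{ex}

\subsection{The role of the hypotheses}

\begin{ex}\label{ex:modular}
Let $\C$ be the groupoid of finite-dimensional vector spaces over $\mathbb F_p$, with trivial action of $G=C_p$. Then $K_0(\C^{hG})\cong\Z^p$, with the Jordan blocks as a basis. The higher $K$-groups of $\mathbb F_p$ are finite of order prime to $p$, so $\pi_0K(\C)^{hG}\cong\Z$. Thus the conclusion of Theorem~\ref{thm:split}(b) fails without the splitting hypothesis. Theorem~\ref{thm:rank} does apply, and it recovers all $p$ Jordan blocks from the rank filtration of $K(\mathbb F_p)$.
\end{ex}

\begin{ex}
Let $\Pi$ be the discrete group of all permutations of a countably infinite set, which is acyclic~\cite{HM}. Let $\C$ consist of the groups $\Pi\wr\Sigma_n$, with trivial action of $G=C_p$. The functor from $\C$ to finite sets is a homology isomorphism on each component. It therefore induces an equivalence of rank filtrations, and the stabilization maps of $\C$ split stably.

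However, $\Pi$ has infinitely many conjugacy classes of elements of order $p$. So $K_0(\C^{hG})$ is free of infinite rank, while the Burnside ring of $C_p$ has rank two. Hence admissibility cannot be dropped from either theorem.
\end{ex}

\end{document}
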